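\documentclass{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\def\R{\mathbb R}
\def\Rx{{\mathbb R^\times}}
\def\frP{\mathfrak P}\def\frQ{\mathfrak Q}\def\frR{\mathfrak R}
\def\frS{\mathfrak S}\def\frI{\mathfrak I}
\def\frp{\mathfrak p}\def\frq{\mathfrak q}\def\frr{\mathfrak r}\def\frt{\mathfrak t}
\def\sfX{\mathsf X}\def\sfY{\mathsf Y}\def\sfZ{\mathsf Z}
\def\Pol{\mathrm{Pol}}\def\Gms{\mathrm{Gms}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\def\le{\leqslant}\def\ge{\geqslant}\def\phi{\varphi}\def\epsilon{\varepsilon}
\def\sm{\smallskip}

\begin{document}

\begin{center}
\Large\bf On the product of polymorphisms and its continuity
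\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small A polymorphism between Lebesgue spaces $A$ and $B$ is a measure on
$A\times B\times\Rx$ that plays the role of a nonsingular map together with its
Radon--Nikodym derivative. We give a short proof of Neretin's theorem that
polymorphisms have an associative, separately continuous product, which is
represented by contractions of the spaces $L^p$. The algebraic part reduces to
Fubini's theorem. The topological part reduces to one fact: convergence of
polymorphisms is weak convergence of the corresponding operators in $L^2$.}

\section{Purposes of the note}

\punct{Polymorphisms.}
Throughout, $(A,\alpha)$, $(B,\beta)$, $(C,\gamma)$ are Lebesgue spaces with their
Borel structures. The measures are finite and non-zero. They may have atoms and need
not be normalized. We write $\Rx$ for the group of positive reals and $I_M$ for the
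indicator of a set $M$. All sets and functions are measurable.

Following Neretin \cite{Ner-bist}, \cite{Ner}, we call a measure $\frP$ on
$A\times B\times\Rx$ a {\it polymorphism}, $\frP\in\Pol(A,B)$, if for all $f,g\ge0$
\begin{equation}
\int f(a)\,d\frP(a,b,t)=\int_A f\,d\alpha,\qquad
\int t\,g(b)\,d\frP(a,b,t)=\int_B g\,d\beta .
\label{eq:def}
\end{equation}
The model example comes from the group $\Gms(A)$ of bijections mod $0$ that preserve
the class of null sets. If $\sigma\in\Gms(A)$ has the Radon--Nikodym derivative
$\sigma'$, then the map $a\mapsto(a,\sigma(a),\sigma'(a))$ carries $\alpha$ to a
polymorphism $\frI[\sigma]$.

For $M\subset A$, $N\subset B$ define a measure on $\Rx$ by
$\frp[M\times N](K)=\frP(M\times N\times K)$. {\it Convergence} $\frP_j\to\frP$ means
that $\frp_j[M\times N]\to\frp[M\times N]$ and
$t\,\frp_j[M\times N]\to t\,\frp[M\times N]$ weakly for all $M$, $N$. Equivalently,
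\begin{equation}
\int h\,d\frp_j[M\times N]\to\int h\,d\frp[M\times N]
\label{eq:conv}
\end{equation}
for all $M$, $N$ and all continuous $h$ with $|h(t)|\le1+t$. As in \cite{Ner},
continuity and density refer to this convergence of sequences.

\punct{The product.}
A polymorphism is {\it absolutely continuous} if
$d\frP=dp_{a,b}(t)\,d\alpha(a)\,d\beta(b)$ for a measurable family of finite measures
$p_{a,b}$ on $\Rx$. Such families are multiplied like matrices, with convolution on
$\Rx$ as the product of entries:
\begin{equation}
r_{a,c}=\int_B p_{a,b}*q_{b,c}\,d\beta(b).
\label{eq:ac}
\end{equation}

\begin{theorem}[{\cite[5.5, 5.9, 5.13]{Ner}}]
\label{th:product}
{\rm a)} The operation {\rm(\ref{eq:ac})} extends to an associative product
$$
\Pol(A,B)\times\Pol(B,C)\to\Pol(A,C),\qquad(\frP,\frQ)\mapsto\frQ\circ\frP .
$$
The elements $\frI[\mathrm{id}]$ are units, and
$\frI[\tau]\circ\frI[\sigma]=\frI[\tau\circ\sigma]$.

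{\rm b)} This product is separately continuous.

{\rm c)} Absolutely continuous polymorphisms are dense in $\Pol(A,B)$. Hence
{\rm(\ref{eq:ac})} has no other separately continuous extension.

{\rm d)} If $\alpha$ has no atoms, then $\Gms(A)$ is dense in $\Pol(A,A)$.
\end{theorem}

\punct{Operators in $L^p$.}
Let $\Pi$ be the strip of complex numbers $u=v+iw$ with $0\le v\le1$. For
$f\in L^{1/(1-v)}(A)$ and $g\in L^{1/v}(B)$, where $1/0=\infty$, put
$$
S_u(\frP;f,g)=\int f(a)\,g(b)\,t^u\,d\frP(a,b,t).
$$
The {\it Mellin--Markov transform} of $\frP$ is the family of operators $T_u(\frP)$
given by
\begin{equation}
\int_A f\cdot T_u(\frP)g\,d\alpha=S_u(\frP;f,g).
\label{eq:dual}
\end{equation}
Weak convergence of these operators means convergence of all the numbers
(\ref{eq:dual}).

\begin{theorem}[{cf.\ \cite[6.3, 6.13, 6.14]{Ner}}]
\label{th:mellin}
{\rm a)} For each $u\in\Pi$, formula {\rm(\ref{eq:dual})} defines an operator
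$T_u(\frP):L^{1/v}(B)\to L^{1/v}(A)$ of norm at most $1$.

{\rm b)} $T_u(\frQ\circ\frP)=T_u(\frP)\,T_u(\frQ)$.

{\rm c)} Fix a vertical line $\ell\subset\Pi$. The operators $T_u(\frP)$, $u\in\ell$,
determine $\frP$. For $\frP_j,\frP\in\Pol(A,B)$ the following conditions are
equivalent:

\sm

--- $\frP_j\to\frP$;

--- $T_u(\frP_j)\to T_u(\frP)$ weakly for all $u\in\Pi$;

--- $T_u(\frP_j)\to T_u(\frP)$ weakly for all $u\in\ell$.
\end{theorem}

The image of the transform is described in Theorem \ref{th:inversion}.

\punct{Earlier work and the present proof.}
Polymorphisms were introduced in \cite{Ner-bist}. In \cite{Ner-match} their product is
described, without proofs, as a limit of products of matrices. The detailed treatment
is \cite{Ner}, and the later papers \cite{Ner-virt}, \cite{Ner-train} refer to it for
associativity and continuity.

In \cite{Ner} the product is first defined on rectangles, as a set function whose
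values are measures on $\Rx$. This calls for two auxiliary families of measures,
estimates for each of them, and a proof of countable additivity. Separate continuity
is then obtained from an involution and two approximation arguments, one for each
boundary line of $\Pi$. Associativity and Theorem \ref{th:mellin}.b come last, by
passing to the limit from absolutely continuous polymorphisms.

We go in the opposite direction, and none of these steps is needed. We condition on $a$
alone and keep the pair $(b,t)$ together. Then the product is a measure by
construction, and associativity and Theorem \ref{th:mellin}.b are cases of Fubini's
theorem. Next, the measure $(1+t)\frP$ has the same mass for all
$\frP\in\Pol(A,B)$. For this reason any one vertical line detects convergence, while
\cite[6.13]{Ner} uses both boundary lines. On the line $\Re u=1/2$ we deal with
operators in Hilbert spaces, and their product is separately continuous.

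The tools are classical. After the substitution $\ln t$, our formula
(\ref{eq:product}) is the Chapman--Kolmogorov rule for Markov additive processes
\cite{ES}, \cite{Cin}. The multiplicativity of their Fourier operators is well known,
see, e.g., \cite[\S4.1]{FHL}. For measures supported by $t=1$ our scheme is the usual
passage from couplings to Markov operators, see \cite{Ver}, \cite[\S1]{GLW},
\cite[\S\S3.8--3.9]{Ner}. From \cite{Ner} we keep formula (\ref{eq:T}), the
approximating polymorphisms of Subsections \ref{ss:approx}--\ref{ss:gms}, and the use
of Bochner's theorem for the inversion. No result on polymorphisms is assumed.

\punct{The structure of the note.}
Section 2 lists the textbook facts that we use. Section 3 contains the algebraic parts
of Theorems \ref{th:product} and \ref{th:mellin}, and Section 4 the topological parts.
The construction of the associative separately continuous product is complete at the
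end of Subsection \ref{ss:sep}. Section 5 treats the inversion.

\section{Preliminaries. Kernels and weak convergence}

For the facts from probability theory, see \cite{Kal}.

\punct{Conditional measures.}
A {\it kernel} from $A$ to a standard Borel space $Y$ is a family of probability
measures $\mu_a$ on $Y$ depending measurably on $a$. It defines a measure
$d\mu_a(y)\,d\alpha(a)$ on $A\times Y$. For a non-negative or integrable $F$, the
function $a\mapsto\int F(a,y)\,d\mu_a(y)$ is measurable, and the integral of $F$ equals
the iterated integral (Fubini's theorem). Every measure on $A\times Y$ with projection
$\alpha$ arises in this way, from a kernel that is unique almost everywhere.

\punct{Characteristic functions.}\label{ss:levy}
A finite measure $\mu$ on $\Rx$ is determined by the function
$w\mapsto\int t^{iw}d\mu(t)$. If $\mu_j$, $\mu$ are finite and
$\int t^{iw}d\mu_j\to\int t^{iw}d\mu$ for all real $w$, then $\mu_j\to\mu$ weakly
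(L\'evy's theorem).

\punct{Contractions.}
For operators of norm at most $1$, it suffices to check weak convergence on sets of
vectors with dense linear span. The product of contractions of Hilbert spaces is
separately continuous in the weak operator topology and jointly continuous in the
strong one.

\section{The product and the Mellin--Markov transform}

\punct{Definition of the product.}\label{ss:def}
By the first identity (\ref{eq:def}), a polymorphism has the form
$$
d\frP(a,b,t)=d\frP_a(b,t)\,d\alpha(a),
$$
where $\frP_a$ is a kernel from $A$ to $B\times\Rx$. Apply the second identity to
$g=I_N$. Since $t>0$, we get
\begin{equation}
\beta(N)=0\quad\Longrightarrow\quad\frP(A\times N\times\Rx)=0 .
\label{eq:null}
\end{equation}
So a $\beta$-null set is also negligible for $\frP_a$, for almost all $a$.

Let $\frP\in\Pol(A,B)$, $\frQ\in\Pol(B,C)$. Define a kernel $\frR_a$ from $A$ to
$C\times\Rx$ by
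\begin{equation}
\int F\,d\frR_a=\int\Bigl(\int F(c,st)\,d\frQ_b(c,t)\Bigr)\,d\frP_a(b,s),
\label{eq:product}
\end{equation}
and let $\frR=\frQ\circ\frP$ be the measure $d\frR_a\,d\alpha(a)$. In words, we make two
random steps and multiply their derivatives. By (\ref{eq:null}), $\frR$ does not depend
on the choice of the kernels. Its projection to $A$ is $\alpha$. For $h\ge0$, the second
identity (\ref{eq:def}), used for $\frP$ and then for $\frQ$, gives
$$
\int t\,h(c)\,d\frR=\int s\Bigl(\int t\,h(c)\,d\frQ_b\Bigr)d\frP(a,b,s)
=\int_B\int t\,h(c)\,d\frQ_b\,d\beta(b)=\int_C h\,d\gamma .
$$
Thus $\frR\in\Pol(A,C)$.

\punct{Proof of Theorem \ref{th:product}.a. Associativity.}
Let $\frS\in\Pol(C,D)$. By (\ref{eq:product}), the kernels of
$\frS\circ(\frQ\circ\frP)$ and $(\frS\circ\frQ)\circ\frP$ both assign to a function
$F\ge0$ the number
$$
\iiint F(x,rst)\,d\frS_c(x,t)\,d\frQ_b(c,s)\,d\frP_a(b,r).
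$$
In the absolutely continuous case $d\frP_a=dp_{a,b}(s)\,d\beta(b)$ and
$d\frQ_b=dq_{b,c}(t)\,d\gamma(c)$, so (\ref{eq:product}) becomes (\ref{eq:ac}). The
kernel of $\frI[\sigma]$ is the unit mass at $(\sigma(a),\sigma'(a))$. Hence
$\frI[\mathrm{id}]$ is a unit, and on $\Gms(A)$ formula (\ref{eq:product}) is the chain
rule. \hfill$\square$

\sm

{\sc Remark.} The formula for the product in \cite[\S5.6]{Ner} follows from
(\ref{eq:product}). It uses the measures $\frq_{b,K}=\frQ_b(K\times\cdot)$ and the
measures $\frp_{M,b}$ defined by $\frp[M\times N]=\int_N\frp_{M,b}\,d\beta(b)$.
Integrating (\ref{eq:product}) over $a\in M$, we obtain
$\frr[M\times K]=\int_B\frq_{b,K}*\frp_{M,b}\,d\beta(b)$. \hfill$\square$

\punct{Proof of Theorem \ref{th:mellin}.a,b. The operators.}
Set
\begin{equation}
T_u(\frP)g(a)=\int t^u g(b)\,d\frP_a(b,t).
\label{eq:T}
\end{equation}
For $0<v\le1$, Jensen's inequality and (\ref{eq:def}) give
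$$
\int_A\Bigl(\int t^v|g(b)|\,d\frP_a\Bigr)^{1/v}d\alpha(a)
\le\int t\,|g(b)|^{1/v}\,d\frP=\int_B|g|^{1/v}\,d\beta .
$$
For $v=0$ we have $\int|g(b)|\,d\frP_a\le\|g\|_\infty$ almost everywhere, by
(\ref{eq:null}). So (\ref{eq:T}) converges absolutely for almost all $a$ and defines a
contraction. The same estimates and H\"older's inequality show that $S_u(\frP;f,g)$
converges absolutely, and Fubini's theorem gives (\ref{eq:dual}).

Statement b) is (\ref{eq:product}) for $F(c,t)=t^uh(c)$, where $h\in L^{1/v}(C)$. This
$F$ is $\frR_a$-integrable for almost all $a$ by the estimates above, applied to $\frR$.
\hfill$\square$

\sm

{\sc Remark.} The operators $T_{iw}(\frP)$ also preserve bounded convergence in
measure, which is the convergence of the space $L^{\infty-}$ in \cite{Ner}. Indeed, if
$g_j\to0$ in this sense, then $\|T_{iw}(\frP)g_j\|_1\le\int|g_j(b)|\,d\frP\to0$ by
(\ref{eq:null}) and dominated convergence. \hfill$\square$

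\section{Convergence and approximations}

\punct{Proof of Theorem \ref{th:mellin}.c. One line is enough.}
We have
\begin{equation}
S_{v+iw}(\frP;I_M,I_N)=\int t^{iw}\cdot t^v\,d\frp[M\times N](t).
\label{eq:char}
\end{equation}
For fixed $v$, this is the characteristic function of the finite measure
$t^v\frp[M\times N]$. So one line determines all the measures $\frp[M\times N]$, and
therefore $\frP$.

Let $\frP_j\to\frP$. Since $|t^u|\le1+t$, the numbers (\ref{eq:char}) converge for each
$u\in\Pi$. Indicators span a dense subspace of every $L^p$, $1\le p\le\infty$. Hence
the contractions $T_u(\frP_j)$ converge weakly to $T_u(\frP)$.

Conversely, assume weak convergence on a line $\Re u=v$. By L\'evy's theorem,
$t^v\frp_j[M\times N]\to t^v\frp[M\times N]$ weakly. So (\ref{eq:conv}) holds for all
continuous $h$ with compact support in $\Rx$. Given $\epsilon>0$, choose a continuous
compactly supported $\chi:\Rx\to[0,1]$ such that
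\begin{equation}
\int(1-\chi(t))(1+t)\,d\frP<\epsilon .
\label{eq:tail}
\end{equation}
We know that $\int\chi(t)(1+t)\,d\frP_j\to\int\chi(t)(1+t)\,d\frP$, and by (\ref{eq:def})
$$
\int(1+t)\,d\frP_j=\alpha(A)+\beta(B)=\int(1+t)\,d\frP .
$$
Subtracting, we see that (\ref{eq:tail}) also holds for $\frP_j$ when $j$ is large. Now
let $h$ be continuous, $|h|\le1+t$. Then (\ref{eq:conv}) holds for $\chi h$, and for
large $j$ the remainder $(1-\chi)h$ contributes less than $\epsilon$ to each side. So
(\ref{eq:conv}) holds for $h$. \hfill$\square$

\punct{Proof of Theorem \ref{th:product}.b. Separate continuity.}\label{ss:sep}
In the rest of this section $\Re u=1/2$, so all the operators are contractions of
spaces $L^2$. If $\frP_j\to\frP$, then
$$
T_u(\frQ\circ\frP_j)=T_u(\frP_j)\,T_u(\frQ)\to T_u(\frP)\,T_u(\frQ)=T_u(\frQ\circ\frP)
$$
weakly. By Theorem \ref{th:mellin}.c, $\frQ\circ\frP_j\to\frQ\circ\frP$. The same
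argument applies to $\frQ_j\to\frQ$. \hfill$\square$

\punct{Proof of Theorem \ref{th:product}.c. Discrete approximations.}\label{ss:approx}
Let $\sfX$ be a finite or countable partition of $A$ into cells of positive measure.
Let $\frt[\sfX]\in\Pol(A,A)$ be the polymorphism whose kernel at a point of a cell $X$
is $\alpha(X)^{-1}\alpha|_X\times\delta_1$. By (\ref{eq:T}), $T_u(\frt[\sfX])$ is the
orthogonal projection onto the functions that are constant on cells.

A sequence of partitions $\sfX_n$ is {\it approximating} if each refines the previous
one and together they generate the $\sigma$-algebra mod $0$. Every Lebesgue space has
such a sequence consisting of finite partitions. For an approximating sequence,
$T_u(\frt[\sfX_n])\to1$ strongly.

Take approximating sequences $\sfX_n$ in $A$ and $\sfY_n$ in $B$. By Theorem
\ref{th:mellin}.b,c,
$$
\frP_n:=\frt[\sfY_n]\circ\frP\circ\frt[\sfX_n]\to\frP .
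$$
By (\ref{eq:product}), $\frP_n$ is absolutely continuous: on a product of cells
$X\times Y$ it has $p_{a,b}=\frp[X\times Y]/(\alpha(X)\beta(Y))$. Define $\frQ_m$ in the
same way. Any separately continuous extension of (\ref{eq:ac}) must take the value
$\lim_n\lim_m\frQ_m\circ\frP_n$ at $(\frP,\frQ)$, so it is unique. \hfill$\square$

\sm

{\sc Remark.} Two more statements of \cite{Ner} can be read off from Theorem
\ref{th:mellin}. If $\sfZ_k$ is an approximating sequence in $C$, then joint strong
continuity gives the triple limit
$$
\frQ\circ\frP=\lim_{i,j,k\to\infty}
\frt[\sfZ_k]\circ\frQ\circ\frt[\sfY_j]\circ\frP\circ\frt[\sfX_i].
$$
Next, let $\frP^\bigstar\in\Pol(B,A)$ be the image of $t\,\frP$ under
$(a,b,t)\mapsto(b,a,t^{-1})$. Then $S_u(\frP^\bigstar;g,f)=S_{1-u}(\frP;f,g)$. On our
line $1-u=\bar u$, so $T_u(\frP^\bigstar)=T_u(\frP)^*$. Therefore
$(\frQ\circ\frP)^\bigstar=\frP^\bigstar\circ\frQ^\bigstar$. \hfill$\square$

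\punct{Proof of Theorem \ref{th:product}.d. The group $\Gms(A)$.}\label{ss:gms}
Since $\alpha$ has no atoms, each subset of measure $m>0$ is isomorphic mod $0$ to the
interval $(0,m)$. Take $\frP\in\Pol(A,A)$ and a finite partition $\sfX=\{X_i\}$. Put
$$
\mu_{ij}=\frp[X_i\times X_j],\qquad m_{ij}=\int d\mu_{ij},\qquad
m'_{ij}=\int t\,d\mu_{ij}.
$$
The numbers $m_{ij}$, $m'_{ij}$ vanish simultaneously, and we omit such pairs $(i,j)$.
By (\ref{eq:def}), $\sum_jm_{ij}=\alpha(X_i)$ and $\sum_im'_{ij}=\alpha(X_j)$. So there
are decompositions
$$
X_i=\bigsqcup_jY_{ij},\quad Y_{ij}\simeq(0,m_{ij});\qquad
X_j=\bigsqcup_iZ_{ij},\quad Z_{ij}\simeq(0,m'_{ij}).
$$
Let $\theta_{ij}:(0,m_{ij})\to\Rx$ be the quantile function of $\mu_{ij}$. It carries
Lebesgue measure to $\mu_{ij}$. The map $x\mapsto\int_0^x\theta_{ij}(y)\,dy$ is an
absolutely continuous bijection $(0,m_{ij})\to(0,m'_{ij})$ with derivative
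$\theta_{ij}>0$ almost everywhere. These maps $Y_{ij}\to Z_{ij}$ together form an
element $\sigma\in\Gms(A)$. By construction, $\frI[\sigma]$ assigns to
$X_i\times X_j$ the same measure $\mu_{ij}$ as $\frP$.

Let $\sigma_n$ correspond to an approximating sequence of finite partitions $\sfX_n$.
If $f$, $g$ are constant on the cells of $\sfX_k$, then
$S_u(\frI[\sigma_n];f,g)=S_u(\frP;f,g)$ for all $n\ge k$, by (\ref{eq:char}). Such
functions are dense in $L^2(A)$, so $\frI[\sigma_n]\to\frP$ by Theorem
\ref{th:mellin}.c. \hfill$\square$

\section{Inversion of the Mellin--Markov transform}

Here we use two more classical results. By Bochner's theorem, a continuous positive
definite function on $\R$ is the characteristic function of a finite measure
\cite[\S XIX.2]{Fel}. By Kolmogorov's theorem, consistent finite measures on the finite
products of a sequence of standard Borel spaces are the projections of a measure on
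the infinite product \cite{Kal}.

\punct{Scalar functions.}
We call a function $\phi$ on $\Pi$ {\it admissible} if it is bounded, continuous,
holomorphic in the interior, and positive definite. The last condition means that
$\sum_{k,l}\phi(u_k+\bar u_l)z_k\bar z_l\ge0$ for all finite families of complex numbers
$z_k$, $u_k$ with $0\le\Re u_k\le1/2$.

\begin{lemma}
\label{l:scalar}
A function is admissible if and only if it has the form $\int t^u\,d\mu(t)$, where $\mu$
is a positive measure and $\int(1+t)\,d\mu<\infty$.
\end{lemma}

{\sc Proof.} Such an integral is admissible because $|t^u|\le1+t$ and
$|\sum z_kt^{u_k}|^2\ge0$. Conversely, let $\phi$ be admissible. Taking $u_k=v/2+iw_k$
and applying Bochner's theorem, we get $\phi(v+iw)=\int t^{iw}d\mu_v$ with a finite
measure $\mu_v$, for each $v\in[0,1]$. For $h\in C_c^\infty(\Rx)$, the function
$H(u)=\frac1{2\pi}\int h(t)\,t^{-u-1}dt$ is entire and decreases rapidly in $\Pi$. By
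Fourier inversion,
$$
\int h(t)\,t^{-v}\,d\mu_v(t)=\int_\R H(v+iw)\,\phi(v+iw)\,dw .
$$
By Cauchy's theorem, the right-hand side does not depend on $v$. Hence
$\mu_v=t^v\mu_0$, and we take $\mu=\mu_0$. \hfill$\square$

\punct{Operator-valued functions.}

\begin{theorem}[{cf.\ \cite[6.12]{Ner}}]
\label{th:inversion}
Let $T_u:L^\infty(B)\to L^1(A)$, $u\in\Pi$, be linear operators. For bounded $f$, $g$ put
$\phi_{f,g}(u)=\int_Af\cdot T_ug\,d\alpha$. A polymorphism $\frP$ such that
$T_u=T_u(\frP)$ on $L^\infty(B)$ for all $u$ exists if and only if

\sm

{\rm i)} $\phi_{f,g}$ is admissible whenever $f,g\ge0$;

{\rm ii)} $\phi_{f,1}(0)=\int f\,d\alpha$ and $\phi_{1,g}(1)=\int g\,d\beta$ for all
$f$, $g$.

\sm

\noindent It is unique and is determined by
$\int t^u\,d\frp[M\times N]=\phi_{I_M,I_N}(u)$.
\end{theorem}

{\sc Proof.} For a polymorphism, ii) is (\ref{eq:def}), and i) is Lemma \ref{l:scalar}
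for the projection of $f(a)g(b)\,\frP$ to $\Rx$. The last statement follows from
(\ref{eq:char}).

Now assume i) and ii). For $f,g\ge0$ write $\phi_{f,g}(u)=\int t^u\,d\mu_{f,g}$. By
Subsection \ref{ss:levy}, the measure $\mu_{f,g}$ is unique, so it is additive in $f$
and in $g$. Embed $A$ and $B$ as Borel subsets in $\{0,1\}^{\mathbb N}$. Adding null sets
does not affect polymorphisms, by (\ref{eq:def}) and (\ref{eq:null}). So we may assume
that both spaces are $\{0,1\}^{\mathbb N}$, with the measures $\alpha$ and $\beta$.

By additivity and Kolmogorov's theorem, there is a measure $\frP$ on
$A\times B\times\Rx$ with $\frp[M\times N]=\mu_{I_M,I_N}$ for all cylinders $M$, $N$. By
ii), the identities (\ref{eq:def}) hold for indicators of cylinders, and hence for all
$f,g\ge0$. Thus $\frP$ is a polymorphism, and
\begin{equation}
\phi_{f,g}(u)=S_u(\frP;f,g)
\label{eq:goal}
\end{equation}
for cylinder functions, that is, functions of finitely many coordinates.

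Let $0\le f,g\le1$. Then $\mu_{f,g}\le\mu_{f,1}$ and $\mu_{f,g}\le\mu_{1,g}$, so
H\"older's inequality gives
$$
|\phi_{f,g}(u)|\le\phi_{f,1}(0)^{1-v}\,\phi_{1,g}(1)^v=\|f\|_1^{1-v}\,\|g\|_1^v,
\qquad 0<v<1 .
$$
The same bound holds for $S_u(\frP;f,g)$, which also satisfies i) and ii). Choose
cylinder functions $0\le f_n,g_n\le1$ converging to $f$, $g$ in $L^1$, and apply the bound
to the positive and negative parts of $f-f_n$ and $g-g_n$. We get (\ref{eq:goal}) for
$0<v<1$. It extends to $\Pi$ by continuity, and to all bounded $f$, $g$ by linearity.
\hfill$\square$

\sm

{\sc Remark.} In \cite[6.12]{Ner} the normalization is printed as
$\phi_{1,1}(0)=\phi_{1,1}(1)=1$. It has to be read as ii). Indeed, let $A=B=\{1,2\}$ with
the uniform probability measure. The functions $\phi_{f,g}(u)=f(1)g(1)$ satisfy i) and
the printed condition. They correspond to the unit mass at $(1,1,1)$, which is not a
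polymorphism. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Cin} E.~\c Cinlar, {\it Markov additive processes. I, II.}
Z. Wahrscheinlichkeitstheorie verw. Geb. 24 (1972), 85--93, 95--121.

\bibitem{ES} I.~I.~Ezhov, A.~V.~Skorohod, {\it Markov processes with homogeneous second
component. I.} Teor. Veroyatn. Primen. 14 (1969).

\bibitem{Fel} W.~Feller, {\it An introduction to probability theory and its
applications.} Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FHL} D.~Ferr\'e, L.~Herv\'e, J.~Ledoux, {\it Limit theorems for stationary
Markov processes with $L^2$-spectral gap.} arXiv:1201.4579.

\bibitem{GLW} E.~Glasner, M.~Lema\'nczyk, B.~Weiss, {\it A topological lens for a
measure-preserving system.} arXiv:0901.1247.

\bibitem{Kal} O.~Kallenberg, {\it Foundations of modern probability.} 2nd ed.,
Springer, 2002.

\bibitem{Ner-bist} Yu.~A.~Neretin, {\it Categories of bistochastic measures, and
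representations of some infinite-dimensional groups.} Russian Acad. Sci. Sb. Math.
75:1 (1993), 197--219.

\bibitem{Ner-match} Yu.~A.~Neretin, {\it Spreading maps (polymorphisms), symmetries of
Poisson processes, and matching summation.} arXiv:math-ph/0112046.

\bibitem{Ner} Yu.~A.~Neretin, {\it On the boundary of the group of transformations
leaving a measure quasi-invariant.} Sb. Math. 204:8 (2013), 1161--1194;
arXiv:1111.2833. Statements are cited according to the arXiv text.

\bibitem{Ner-virt} Yu.~A.~Neretin, {\it Virtual permutations and polymorphisms.}
arXiv:2202.12978.

\bibitem{Ner-train} Yu.~A.~Neretin, {\it Non-singular actions of infinite-dimensional
groups and polymorphisms.} arXiv:2301.01736.

\bibitem{Ver} A.~M.~Vershik, {\it What does a generic Markov operator look like?}
arXiv:math/0510320.

\end{thebibliography}

\end{document}
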